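\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Higher Skein Modules by Taylor Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andersen and Turaev on the higher
Conway skein modules of the 3-sphere. A change of variables in the Homfly
polynomial replaces chord diagrams and the Kontsevich integral.
\end{abstract}
\maketitle

\section{Introduction}

The Conway skein module is obtained from linear combinations of links by
setting $X_+-X_--hX_0$ equal to zero, see Figure \ref{fig}. Andersen and
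Turaev \cite{AT} used this expression instead to define a filtration, which
deforms the Vassiliev filtration, and they computed its successive quotients
up to $h$-torsion. The aim of this paper is an elementary proof of their
theorem.

We recall the definitions. All links are oriented, non-empty and lie in $S^3$.
Let $A$ be the free $\Z[h]$-module on their isotopy classes. A singular link
is allowed to have finitely many transversal double points $X_\bullet$. Its
resolution $r(L)\in A$ is obtained by making the substitution
\[ r(X_\bullet)=X_+-X_--hX_0 \]
at every double point. The resolutions of singular links with $n$ double
points span a submodule $A_n$, and $A=A_0\supset A_1\supset\cdots$. The higher
Conway skein modules are the quotients $A_n/A_{n+1}$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.6,thick,>=stealth]
\begin{scope}
\draw[->] (1,0)--(-1,2);
\draw[white,line width=6pt] (-.5,.5)--(.5,1.5);
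\draw[->] (-1,0)--(1,2);
\node at (0,-.7) {$X_+$};
\end{scope}
\begin{scope}[xshift=3.4cm]
\draw[->] (-1,0)--(1,2);
\draw[white,line width=6pt] (.5,.5)--(-.5,1.5);
\draw[->] (1,0)--(-1,2);
\node at (0,-.7) {$X_-$};
\end{scope}
\begin{scope}[xshift=6.6cm]
\draw[->] (-.7,0)--(-.7,2);
\draw[->] (.7,0)--(.7,2);
\node at (0,-.7) {$X_0$};
\end{scope}
\begin{scope}[xshift=9.8cm]
\draw[->] (-1,0)--(1,2);
\draw[->] (1,0)--(-1,2);
\fill (0,1) circle (4pt);
\node at (0,-.7) {$X_\bullet$};
\end{scope}
\begin{scope}[xshift=13cm]
\draw[->] (0,0) to[out=90,in=225] (.4,1) to[out=45,in=90] (1.4,1)
 to[out=270,in=315] (.4,1) to[out=135,in=270] (0,2);
\fill (.4,1) circle (4pt);
\node at (.4,-.7) {curl};
\end{scope}
\begin{scope}[xshift=16.6cm]
\draw[->] (.55,.9) arc (0:360:.55);
\draw[white,line width=6pt] (0,1.2)--(0,1.7);
\draw[->] (0,0)--(0,2);
\fill (0,.35) circle (4pt);
\node at (0,-.7) {ring};
\end{scope}
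\end{tikzpicture}
\caption{Local pictures. The crossing in the ring is positive.}\label{fig}
\end{figure}

For $0\le l\le n$, let $G^l_n$ be an unknot into which $l$ curls and $n-l$
rings have been inserted. The $h$-torsion of a $\Z[h]$-module is the kernel of
multiplication by $h$. The main theorem of \cite{AT} is the following.

\begin{thm}\label{main}
For every $n\ge0$, the classes of $r(G^0_n),\ldots,r(G^n_n)$ in $A_n/A_{n+1}$
are linearly independent over $\Z[h]$, and
\[ A_n/A_{n+1}=h\text{-torsion}\ \oplus\ \bigoplus_{l=0}^n\Z[h]\,r(G^l_n). \]
\end{thm}

The hard part of the original proof is the independence. It requires the
computation of certain completed modules of chord diagrams, the Kontsevich
integral of framed links and tangles, and a correction which removes the
dependence on the framing \cite[Sections 3 and 4]{AT}. We replace all of this
by one explicit $\Z[h]$-linear map $\Phi$ from $A$ to power series in two
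variables $u,v$. It sends $A_n$ to series of order at least $n$, and it sends
$r(G^l_n)$ to the monomial $(-hu)^lv^{n-l}$. Independence follows because
these monomials are distinct.

The one theorem we quote is the existence of the Homfly polynomial
\cite{HOMFLY}, \cite{PT}: there is an isotopy invariant
$\tilde\nabla(L)\in\Z[x^{\pm1},y^{\pm1}]$ of links which equals $1$ on the
unknot and satisfies
\begin{equation}\label{homfly}
x\tilde\nabla(X_+)-x^{-1}\tilde\nabla(X_-)=y\tilde\nabla(X_0).
\end{equation}
This concerns non-singular links only, and it has an elementary proof by
induction on diagrams \cite{LM}.

The map $\Phi$ also gives the coordinates of an arbitrary link. Put
$\Lambda=\Z[h,h^{-1}]$, and let $P(L)(h,u)$ be the power series in $u$
obtained from $\tilde\nabla(L)$ by the substitution
\[ x=\Bigl(1-\frac{hu}{1-u^2}\Bigr)^{-1/2},\qquad y=\frac{xh}{1-u^2}. \]

\begin{thm}\label{taylor}
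The elements $r(G^l_{l+m})$ with $l,m\ge 0$ and $l+m<n$ form a basis of the
$\Lambda$-module $\Lambda\otimes_{\Z[h]}(A/A_n)$. The coordinates
$\nabla_{l,m}(L)$ of a link $L$ in this basis do not depend on $n$. Moreover,
$P(L)\in\Z[h][[u]]$ and
\[ P(L)(h+v,u)=\sum_{l,m\ge0}\nabla_{l,m}(L)\,(-hu)^l\,v^m. \]
\end{thm}

Setting $v=0$ gives the relation with the Homfly polynomial found in
\cite[Theorem 1.6]{AT}. Taylor's formula in $v$ gives
\cite[Theorem 1.4]{AT}, which says that $m!\,h^l\nabla_{l,m}(L)$ is the $m$-th
derivative of $h^l\nabla_{l,0}(L)$.

\begin{rems}
1. Our treatment of generators follows the plan of \cite[Section 2]{AT}. In
particular, Lemma \ref{basic} is their basic relation, which we obtain from a
short computation with three-strand braids in place of their eight-term
relation. Closely related computations were made by Paris and Rabenda
\cite[Section 3]{PR} and by Paris and Wagner \cite[Lemma 3.2]{PW}. The
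contribution of the present paper lies in Sections \ref{s3} and \ref{s4}.

2. In \cite{AT} the connection with the Homfly polynomial is deduced from
Theorem \ref{main}; we argue in the opposite direction. The estimate on
$\Phi(A_n)$ is modelled on the familiar proof that link polynomials expand
into Vassiliev invariants, due to Birman and Lin \cite{BL} and to Bar-Natan
\cite{BN}.

3. The sequel \cite{AT2} describes higher Homfly skein modules of 3-manifolds
in terms of the first skein module. (As we recall it, the argument there uses
derivations of the ground ring.) Paris and Wagner \cite{PW} compute a skein
module of singular links in which double points are left unresolved. In the
Conway case its part of degree $n$ maps onto
$\Lambda\otimes_{\Z[h]}(A_n/A_{n+1})$, which bounds the rank from above only.
Both papers assume that $h$ is invertible, so they do not give the
decomposition over $\Z[h]$.
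\end{rems}

Section \ref{s2} deals with generators. In Section \ref{s3} we define $\Phi$
and finish the proof of Theorem \ref{main}. Theorem \ref{taylor} is derived in
Section \ref{s4}.

\section{A braid identity and generators of $A_n/A_{n+1}$}\label{s2}

Fix $n\ge0$ and write $\equiv$ for congruence modulo $A_{n+1}$. Let $I$ be a
vertical strand, $U$ a strand with a split unknot beside it, and $H$ a strand
with a small positively linked meridian. By the definition of $r$,
\begin{equation}\label{local}
r(\text{curl})=I-I-hU=-hU,\qquad r(\text{ring})=H-U-hI.
\end{equation}

\begin{lem}\label{basic}
Let $L$ be a singular link with $n$ double points, one of which is chosen.
Form $L'$ by replacing this point with $X_-$ and inserting a curl in the upper
right strand. Form $L''$ by replacing it with $X_0$ and inserting a ring in
the right strand. Then
\[ h\,r(L)\equiv h\,r(L')+h\,r(L''). \]
\end{lem}

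\begin{proof}
Let $a,b$ be the standard positive generators of the braid group $B_3$.
Strands point upwards, and in a product the left factor is placed on top. The
elements
\[ p=a-a^{-1}-h,\qquad q=b-b^{-1}-h \]
of $\Z[h][B_3]$ are the resolutions of a double point on the first two and on
the last two strands. Since $aba=bab$, both $g=ab$ and $g=a^{-1}b^{-1}$
satisfy $gag^{-1}=b$, and hence $gp=qg$. Therefore $wp=qw$, where
\[ w=ab-a^{-1}b^{-1}=(h+p)\,b+a^{-1}(h+q). \]

Let $E$ be the linear map which turns a three-strand braid into a
$(2,2)$-tangle by joining the third top end to the third bottom end along an
arc on the right. Powers of $a$ at either end of a word can be taken outside
$E$, where we read $a^{\pm1}$ as $X_\pm$ and $1$ as $X_0$. The first
Reidemeister move gives $E(b^{\pm1})=1$, so
$E(wp)=(a-a^{-1})p=hp+p^2$. Thus the equality $E(wp)=E(qw)$ reads
\begin{equation}\label{identity}
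hp=hE(q)\,a^{-1}+hE(qb)+\bigl[E(qpb)+E(qa^{-1}q)-p^2\bigr].
\end{equation}
Here $E(q)=-hE(1)$ and $E(qb)=E(b^2)-E(1)-h$. The tangles $E(1)$ and $E(b^2)$
are $X_0$ with its right strand replaced by $U$ and by $H$. So by
\eqref{local}, $E(q)$ and $E(qb)$ are the resolutions of $X_0$ with a curl and
with a ring on the right strand.

Now glue to \eqref{identity} the resolution of the part of $L$ outside the
chosen double point. This part has $n-1$ double points. Each term in the
bracket is the resolution of a tangle with two double points, so it
contributes an element of $A_{n+1}$. The other three terms give $h\,r(L)$,
$h\,r(L')$ and $h\,r(L'')$.
\end{proof}

\begin{prop}\label{span}
Let $F$ be the submodule of $A_n/A_{n+1}$ spanned by the classes of
$r(G^0_n),\ldots,r(G^n_n)$. Then $h(A_n/A_{n+1})=hF$.
\end{prop}

\begin{proof}
We must show that the class of $h\,r(L)$ lies in $hF$ for every singular link
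$L$ with $n$ double points. The links $L',L''$ of Lemma \ref{basic} again have
$n$ double points, so the lemma can be applied to each of the original double
points in turn. We may therefore assume that $L$ is a non-singular link $K$
with $l$ curls and $n-l$ rings inserted, for some $l$. By \eqref{local}, the
terms of $r(L)$ arise from $K$ by adding split unknots and small meridians.
Hence $r(L)$ depends only on the isotopy class of $K$ with each component
labelled by its numbers of curls and rings.

Take a diagram of $K$, with the curls and rings placed away from the
crossings. If $L_+,L_-,L_0$ come from three such diagrams which differ only as
$X_+,X_-,X_0$, then
\begin{equation}\label{conway}
r(L_+)-r(L_-)\equiv h\,r(L_0),
\end{equation}
since the difference of the two sides is the resolution of a singular link
with $n+1$ double points. Any diagram can be turned into a diagram of a
trivial link by switching crossings (make it descending), and smoothing lowers
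the number of crossings. By \eqref{conway} and induction on this number, we
may assume that $K$ is trivial.

If $K$ has one component, then $r(L)=r(G^l_n)$. Otherwise draw $K$ as a row of
disjoint circles, the first oriented counterclockwise and the second
clockwise. Their adjacent arcs form $X_0$. Replacing these arcs by $X_+$ or by
$X_-$ merges the two circles into one unknot, and gives the same labelled
trivial link in both cases. Then \eqref{conway} shows that $h\,r(L)\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

Let $R=\Q(h)[[u,v]]$, with maximal ideal $\mm=(u,v)$, and put
\[ z=\frac{h+v}{1-u^2}. \]
Then $z-h\in\mm$; in particular $z$ is a unit. For a link $L$, let
$\Phi(L)\in R$ be the value of $\tilde\nabla(L)$ at the units
$x=(1-uz)^{-1/2}$ (the binomial series) and $y=xz$. Extend $\Phi$ to a
$\Z[h]$-linear map $A\to R$. Dividing \eqref{homfly} by $x$, we get
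\begin{equation}\label{skein}
\Phi(X_+)=(1-uz)\,\Phi(X_-)+z\,\Phi(X_0).
\end{equation}

\begin{lem}\label{phi}
We have $\Phi(A_n)\subset\mm^n$ and $\Phi(r(G^l_n))=(-hu)^l\,v^{n-l}$.
\end{lem}

\begin{proof}
Let $L_-$ and $L_0$ be obtained from a singular link $L$ by replacing one
double point with $X_-$ and $X_0$. Applying \eqref{skein} for each way of
resolving the other double points, we find
\[ \Phi(r(L))=-uz\,\Phi(r(L_-))+(z-h)\,\Phi(r(L_0)). \]
Both coefficients lie in $\mm$, and the first claim follows by induction on
$n$.

Relation \eqref{skein} for the triple $(I,I,U)$, which arises at a kink, shows
that replacing $I$ by $U$ in any link multiplies $\Phi$ by $u$. The same
relation for the triple $(H,U,I)$ then shows that replacing $I$ by $H$
multiplies $\Phi$ by
\[ (1-uz)u+z=u+(1-u^2)z=u+h+v. \]
By \eqref{local}, each curl therefore contributes a factor $-hu$ and each ring
a factor $v$. Since $\Phi$ equals $1$ on the unknot, the second claim follows.
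\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\sum_l c_l\,r(G^l_n)\in A_{n+1}$ with $c_l\in\Z[h]$. By Lemma
\ref{phi}, the polynomial $\sum_l c_l(-h)^lu^lv^{n-l}$ lies in $\mm^{n+1}$.
It is homogeneous of degree $n$ in $u,v$, so all $c_l$ vanish. Thus the
classes of the $r(G^l_n)$ form a basis of $F$. Being free, $F$ meets the
$h$-torsion only in $0$.

Finally, for any $e\in A_n/A_{n+1}$, Proposition \ref{span} gives $f\in F$
with $he=hf$. Then $e=(e-f)+f$, and $e-f$ lies in the $h$-torsion.
\end{proof}

\section{Proof of Theorem \ref{taylor}}\label{s4}

Tensoring with $\Lambda$ is exact and kills $h$-torsion. By Theorem
\ref{main}, the module $\Lambda\otimes_{\Z[h]}(A/A_n)$ therefore has a finite
filtration whose quotients are free with bases $r(G^0_k),\ldots,r(G^k_k)$, for
$k<n$. Together these elements form a basis. The projection from $A/A_{n+1}$
to $A/A_n$ kills the basis elements with $k=n$ and preserves the others, so
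the coordinates do not depend on $n$.

Extend $\Phi$ linearly over $\Lambda$ and apply it to the expansion of a link
$L$ in this basis. By Lemma \ref{phi}, the equality
\[ \Phi(L)=\sum_{l,m\ge0}\nabla_{l,m}(L)\,(-hu)^l\,v^m \]
holds modulo $\mm^n$ for every $n$, and so it holds in $R$.

It remains to identify $\Phi(L)$. The trivial link with $k$ components has
value $u^{k-1}$. By \eqref{skein} and induction on the number of crossings,
$\Phi(L)$ is a polynomial with integer coefficients in $u$, $z$ and
$(1-uz)^{\pm1}$. Hence $\Phi(L)=f(h+v,u)$ for some $f\in\Z[h][[u]]$. Setting
$v=0$ in the definition of $\Phi$ shows that $f=P(L)$. \qed

\begin{rem}
At $v=0$, relation \eqref{skein} becomes
$P(X_+)=(1+h\alpha)P(X_-)+(h+h\beta)P(X_0)$ with
\[ \alpha=-\frac{u}{1-u^2},\qquad \beta=\frac{u^2}{1-u^2}. \]
These are closed forms for the two series which are defined implicitly in
\cite[Proposition 6.2]{AT}.
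\end{rem}

\end{document}
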